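\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\env}{C^*_{env}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\title{On the C*-envelopes of non-regular limits\\ of digraph spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the C*-envelopes of limits of completely contractive systems of digraph spaces, with no regularity assumption. They are exactly the separable unital C*-algebras, and completely isometric systems give exactly the inner quasidiagonal ones. In particular, every separable unital C*-algebra is the C*-envelope of a nuclear operator system. The envelope is AF under a dimension bound that is weaker than regularity.
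\end{abstract}

Let $A$ be the limit of an essentially unital direct system
\[
A_1\xrightarrow{\ \phi_1\ }A_2\xrightarrow{\ \phi_2\ }A_3\longrightarrow\cdots
\]
of digraph spaces. Answering a question of Hopenwasser and Laurie \cite{HL}, Laurie and Power \cite[Theorem 15]{LP} proved that $\env(A)$ is AF when the system is contractive and regular. Regularity means that the $\phi_k$ are bimodule maps over the diagonals which carry matrix units to orthogonal sums of matrix units. They also found a direct system for the envelope and observed that all AF algebras occur. Star-extendible limits of graph operator systems were later studied by Mawhinney and Todorov \cite{MT}.

Other envelopes appear once regularity is dropped. Courtney, Galke, van Luijk and Stottmeister \cite{CGLS}, using an argument of Ding and Peterson, showed that the limits of matrix algebras under unital completely positive maps are the separable nuclear operator systems. So every separable unital nuclear C*-algebra occurs. By a theorem of Blackadar and Kirchberg \cite{BK1}, the nuclear inner quasidiagonal ones come from completely isometric systems. Kirchberg and Wassermann \cite{KW} constructed a separable nuclear operator system whose envelope is not exact. To our knowledge, the class of all envelopes has not been determined.

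We determine it here (Theorem \ref{main}). \emph{Every} separable unital C*-algebra is the C*-envelope of a limit of matrix algebras. It comes from a completely isometric system of digraph spaces if and only if it is inner quasidiagonal. Neither statement assumes nuclearity or exactness. We also give a direct system for $\env(A)$ in general, and a criterion for it to be AF. For regular systems these recover the theorem of Laurie and Power.

The first section contains the main construction, which improves a completely positive map from a finite-dimensional algebra into a given C*-algebra. The second section applies it to direct systems and ends with examples of triangular limit algebras.

\section{Completely positive maps of finite support}

Ideals are closed and two-sided, and ucp means unital completely positive. A representation on a separable Hilbert space is \emph{quasidiagonal} if some increasing sequence of finite rank projections tends strongly to $1$ and asymptotically commutes in norm with each operator in its range. By \cite[Theorem 1.2 and Proposition 5.1]{BK2}, each of the following conditions on a separable C*-algebra $B$ is equivalent to \emph{inner quasidiagonality}.
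\begin{itemize}
\item[(Q1)] $B$ has a separating family of quasidiagonal irreducible representations.
\item[(Q2)] Given $a_1,\dots,a_n,b\in B$ and $\epsilon>0$, there is a compression $V$ of an irreducible representation to a finite-dimensional subspace such that $\|V(a_i)V(a_j)-V(a_ia_j)\|<\epsilon$ for all $i,j$, and $\|V(b)\|>\|b\|-\epsilon$.
\end{itemize}

Throughout this section $B$ is a separable, unital, infinite-dimensional C*-algebra. Fix a countable separating family of pairwise inequivalent irreducible representations of $B$, on spaces $H_i$. If $B$ is inner quasidiagonal, take them to be quasidiagonal. We regard $B$ as a subalgebra of
\[
M=\prod_i B(H_i),
\]
acting on the infinite-dimensional space $H=\bigoplus_i H_i$.

\begin{definition}
A \emph{finite projection} will mean a projection of finite rank in $M$. A linear map $\Psi$ on $M$ is \emph{supported by} a projection $Q$ if $\Psi(z)=\Psi(QzQ)$ for all $z\in M$. It has \emph{finite support} if it is supported by a finite projection.
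\end{definition}

A map supported by $Q$ is supported by every larger projection. Any finite set of finite rank elements of $M$ lies in $PMP$ for some finite projection $P$.

\begin{lemma}\label{central}
Let $E\subseteq B$ be a finite-dimensional subspace, $Q$ a finite projection and $\kappa>0$. There is $e\in M$ of finite rank such that $Q\le e\le1$ and
\[
\|e^{1/2}xe^{1/2}+(1-e)^{1/2}x(1-e)^{1/2}-x\|\le\kappa\|x\|\qquad(x\in E).
\]
If $B$ is inner quasidiagonal, then $e$ can be taken to be a projection.
\end{lemma}

\begin{proof}
By polynomial approximation of the square root, it suffices to make $\|ex-xe\|$ small for $x$ in a basis of $E$. The finite projections dominating $Q$ form an approximate unit for the ideal of compact operators in $M$. Their convex hull contains a quasicentral approximate unit \cite{Ar2}, and this gives the first assertion.

If $B$ is inner quasidiagonal, use the finitely many $H_i$ on which $Q\ne0$ to find finite projections $P_n$ which asymptotically commute with $B$ and satisfy $\|P_nQ-Q\|\to0$. The spectral projection of $Q+(1-Q)P_n(1-Q)$ for $[\frac12,1]$ is finite and dominates $Q$. Its distance from $P_n$ tends to zero, so it serves as $e$ for large $n$.
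\end{proof}

The next lemma imitates, inside $B$, the action of $B$ on finite rank operators. It is a matrix form of the excision of pure states \cite{AAP}. The use of the algebra $N$ in the proof follows \cite{BK1}.

\begin{lemma}\label{excise}
Let $P$ be a nonzero finite projection. There are completely positive contractions $j_n:PMP\to B$ with the following properties, for $y,y',w\in PMP$ and $x\in B$.
\begin{enumerate}
\item[(i)] $j_n(y)P=Pj_n(y)=y$.
\item[(ii)] If $yy'=0$, then $\|j_n(y)j_n(y')\|\to0$.
\item[(iii)] If $xy\in PMP$, then $\|xj_n(y)-j_n(xy)\|\to0$.
\item[(iv)] Let $w\ge0$, $W_n=j_n(w)$ and $R_n=(j_n(w^2)-W_n^2)^{1/2}$. If $xw\in PMP$, then
\[
\|W_nxW_n+R_nxR_n-j_n(wxw)\|\to0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=\{b\in B:bP=Pb\}$. By Kadison's transitivity theorem for finitely many inequivalent irreducible representations \cite[2.8.3]{Di}, each self-adjoint $y\in PMP$ equals $bP$ for some self-adjoint $b\in B$. Such a $b$ lies in $N$. So $b\mapsto bP$ is a unital $*$-homomorphism of $N$ onto $PMP$. Let $N_0$ be its kernel, and let $\lambda:PMP\to N$ be a ucp right inverse \cite{CE}.

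Choose an approximate unit $(1-h_n)$ of positive contractions for $N_0$ which is quasicentral in $N$, and put
\[
j_n(y)=h_n\lambda(y)h_n.
\]
Since $h_nP=P$, we have (i). The square root in (iv) exists by the Schwarz inequality.

Embed $B$ in $\ell^\infty(B)/c_0(B)$ as the constant sequences, and let $t$ be the class of $(h_n^2)$. Then $t$ commutes with $N$, and the class of $(j_n(y))$ is $t\lambda(y)$. If $b\in B$ and $bP=0$, then $b^*b\in N_0$, so $\|bh_n\|\to0$. Hence $bf(t)=0$ for every $f\in C_0(0,1]$. Apply this to $b=x\lambda(y)-\lambda(xy)$, where $xy\in PMP$, and to $b=\lambda(y)\lambda(y')-\lambda(yy')$. We obtain
\begin{equation}\label{module}
x\lambda(y)f(t)=\lambda(xy)f(t),\qquad
\lambda(y)\lambda(y')f(t)=\lambda(yy')f(t).
\end{equation}
This proves (ii) and (iii). In (iv), the classes of $(W_n)$ and $(R_n)$ are $W=t\lambda(w)$ and $R=(t-t^2)^{1/2}\lambda(w)$. By (\ref{module}),
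\[
WxW+RxR=t^2\lambda(wxw)+(t-t^2)\lambda(wxw)=t\lambda(wxw).\qedhere
\]
\end{proof}

We use the maps $j_n$ to move a finite rank perturbation of a ucp map from $M$ back into $B$.

\begin{proposition}\label{transfer}
Let $\Psi:M\to B$ be a ucp map with range $E$, supported by a finite projection $Q$. Let $e\in M$ have finite rank, with $Q\le e\le1$, and define $\Lambda:M\to M$ by
\[
\Lambda(z)=e^{1/2}ze^{1/2}+(1-e)^{1/2}\Psi(z)(1-e)^{1/2}.
\]
Let $P$ be a finite projection with $Ee\subseteq PMP$, and let $j_n$ be as in Lemma \ref{excise}. Then $Q\Lambda(z)Q=QzQ$, so that $\Psi\Lambda=\Psi$, and $\Lambda-\Psi$ takes values in $PMP$. Moreover there are ucp maps $\Phi_n:M\to B$, supported by the range projection of $e$, such that
\begin{enumerate}
\item[(i)] $P\Phi_n(z)P=P\Lambda(z)P$ for $z\in M$;
\item[(ii)] $\|\Phi_n(z)-j_n(e^{1/2}ze^{1/2})\|\le\|\Psi(z)\|$ for $z\in M$;
\item[(iii)] $\|\Phi_n-\Psi-j_n\circ(\Lambda-\Psi)\|\to0$.
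\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion follows from $eQ=Q$. Put $w=1-(1-e)^{1/2}$, so that $0\le w\le 1$ and $e=2w-w^2$. Since $w$ is a polynomial in $e$ without constant term, and $E$ is unital and self-adjoint, both $Ew$ and $wE$ lie in $PMP$. For $x=\Psi(z)$ we therefore have
\begin{equation}\label{difference}
\Lambda(z)-\Psi(z)=e^{1/2}ze^{1/2}-wx-xw+wxw\in PMP.
\end{equation}
With $W_n,R_n$ as in Lemma \ref{excise}(iv), define
\[
\Phi_n(z)=j_n(e^{1/2}ze^{1/2})+(1-W_n)\Psi(z)(1-W_n)+R_n\Psi(z)R_n.
\]
This map is completely positive and has the stated support. The identity
\[
(1-W_n)^2+R_n^2=1-j_n(2w-w^2)=1-j_n(e)
\]
shows that $\Phi_n$ is unital and proves (ii). Lemma \ref{excise}(i) gives $(1-W_n)P=(1-e)^{1/2}P$ and $R_nP=0$, and hence (i).

Expand $\Phi_n(z)$ and compare with (\ref{difference}), using Lemma \ref{excise}(iii), its adjoint, and Lemma \ref{excise}(iv). This gives (iii) pointwise. All the maps in (iii) are supported by one finite projection, so the convergence is in norm.
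\end{proof}

We come to the inductive step. From a map $\Theta$ we produce a map $\Phi$ whose range nearly generates a given subspace and detects a given ideal. These properties survive perturbations of a certain size $\eta$. The essential point is that a further map of finite support fixes the range of $\Phi$ to within the same $\eta$.

\begin{theorem}\label{step}
Let $\Theta:M\to B$ be a ucp map of finite support, $p_0$ a finite projection, $X\subseteq B$ a finite-dimensional subspace, $I$ a nonzero ideal of $B$, and $0<\delta<1$. Then there are $\eta\in(0,\delta]$, a finite projection $p\ge p_0$, and ucp maps $\Phi,\Theta':M\to B$ of finite support, with $\Phi$ supported by $p$, such that the following hold.
\begin{enumerate}
\item[(i)] $\|\Phi(x)-x\|\le2\|\Theta(x)-x\|+6\delta\|x\|$ for $x\in X$.
\item[(ii)] $\|\Theta'\Phi-\Phi\|\le\eta$.
\item[(iii)] Let $S\subseteq B$ be a self-adjoint subspace with $\dist(\Phi(z),S)\le4\eta\|z\|$ for all $z\in M$. Then $\dist(x,C^*(S))\le3\delta\|x\|$ for $x\in X$, and the quotient map $B\to B/I$ is not isometric on $S$.
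\item[(iv)] If $B$ is inner quasidiagonal, then $p\Phi(z)p=pzp$ for $z\in M$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first perturb $\Theta$. The ideal $I$ acts nontrivially, and so irreducibly, on some $H_i$. By transitivity there are a rank one projection $y\in M$ and an element $c\in I$ with $cy=y$. Let $Q_0$ be a finite projection which supports $\Theta$ and dominates $p_0$ and $y$.

Choose positive $g_1,\dots,g_m\in B$ with sum $1$ whose span $E$ contains $X$ and $\Theta(M)$. To do so, take finitely many positive elements whose span is large enough, scale them to have sum at most $1$, and adjoin the complement of the sum. As $H$ is infinite-dimensional, there are $2m$ mutually orthogonal rank one projections $q_a,q_a'\in M$, $1\le a\le m$, all orthogonal to $Q_0$. Let $\omega_a,\omega_a'$ be the corresponding vector states, and put
\[
\Psi(z)=(1-\delta)\Theta(z)+\frac\delta2\sum_{a=1}^m\big(\omega_a(z)+\omega_a'(z)\big)g_a.
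\]
This is a ucp map supported by $Q=Q_0+\sum_a(q_a+q_a')$, and
\begin{equation}\label{psi}
\|\Psi-\Theta\|\le2\delta,\qquad
\Psi(q_a)=\Psi(q_a')=\tfrac\delta2g_a,\qquad
\|\Psi(y)\|\le1-\delta.
\end{equation}
In particular $\Psi$ has range $E$. Choose linear functionals $f_a$ on $E$ with $x-\Psi(x)=\frac\delta2\sum_af_a(x)g_a$, and set $k(x)=\sum_af_a(x)q_a$. Then
\begin{equation}\label{section}
\Psi(x+k(x))=x\qquad(x\in E).
\end{equation}

Let $L=1+\sum_a\|f_a\|$, and write $s_+$ for the positive part of a self-adjoint element $s$. Since $s\mapsto s_+$ is uniformly continuous on bounded sets, we can choose $\eta>0$ such that $5\eta L\le\delta/4$ and, for self-adjoint $s,s'\in B$,
\begin{equation}\label{positive}
\|s\|\le1,\quad\|s-s'\|\le5\eta\quad\Longrightarrow\quad\|s_+-s'_+\|\le\delta/L.
\end{equation}

Apply Lemma \ref{central} to $(E,Q,\delta)$ to obtain $e$, taking a projection if $B$ is inner quasidiagonal. Let $p$ be the range projection of $e$, and let $Q'$ be a finite projection with $Ee\subseteq Q'MQ'$. Apply Lemma \ref{central} to $(E,Q',\eta/2)$ to obtain $e'$, and let $P$ be a finite projection with $Ee'\subseteq PMP$. Thus
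\[
p_0\le Q\le e\le p\le Q'\le e'\le P.
\]
Fix one sequence $(j_n)$ for $P$. Proposition \ref{transfer} gives $\Lambda,\Phi_n$ for the pair $(\Psi,e)$, and $\Lambda',\Phi_n'$ for the pair $(\Psi,e')$. We show that $\Phi=\Phi_n$ and $\Theta'=\Phi'_n$ have the required properties for large $n$. Below, $o(1)$ tends to zero as $n\to\infty$, independently of $x$, $z$ and $S$.

\medskip
(i) Let $x\in X$. Applying the inequality for $e$ to $\Psi(x)\in E$ gives
\[
\|\Lambda(x)-\Psi(x)\|\le\|e^{1/2}(x-\Psi(x))e^{1/2}\|+\delta\|x\|.
\]
By Proposition \ref{transfer}(iii),
\[
\|\Phi_n(x)-x\|\le2\|\Psi(x)-x\|+(\delta+o(1))\|x\|.
\]
Now use $\|\Psi-\Theta\|\le2\delta$.

\medskip
(ii) Since $\Phi_n'$ is supported by $P$, Proposition \ref{transfer}(i) gives $\Phi_n'\Phi_n=\Phi_n'\Lambda$. Using $\Psi\Lambda=\Psi$, and Proposition \ref{transfer}(iii) for both maps, we get
\[
\|\Phi_n'\Phi_n-\Phi_n\|\le\|\Lambda'\Lambda-\Lambda\|+o(1).
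\]
For $z\in M$ write $\Lambda(z)=x+d$, where $x=\Psi(z)$. By (\ref{difference}) we have $d\in Q'MQ'$, so $e'^{1/2}de'^{1/2}=d$. Therefore
\[
\Lambda'\Lambda(z)-\Lambda(z)=e'^{1/2}xe'^{1/2}+(1-e')^{1/2}x(1-e')^{1/2}-x,
\]
which has norm at most $\eta\|z\|/2$.

\medskip
(iii) Put $s_a=\Phi_n(q_a-q_a')$. By (\ref{psi}) and Proposition \ref{transfer}(ii), $s_a=j_n(q_a)-j_n(q_a')$. These two positive terms are asymptotically orthogonal by Lemma \ref{excise}(ii). Hence
\[
\|(s_a)_+-j_n(q_a)\|=o(1).
\]
Let $x\in E$. Since $k(x)\in QMQ$, equation (\ref{section}) and the choice of $e$ give
\[
\|(\Lambda-\Psi)(x+k(x))-k(x)\|\le\delta\|x\|.
\]
So $\Phi_n(x+k(x))$ is within $(\delta+o(1))\|x\|$ of $x+j_n(k(x))$, and
\begin{equation}\label{recover}
\Big\|x-\Phi_n(x+k(x))+\sum_af_a(x)(s_a)_+\Big\|\le(\delta+o(1))\|x\|.
\end{equation}
Now let $S$ be as in the statement. As $\|x+k(x)\|\le L\|x\|$, the distance from $\Phi_n(x+k(x))$ to $S$ is at most $\delta\|x\|/4$. Each $s_a$ is within $5\eta$ of a self-adjoint element of $S$, so $\dist((s_a)_+,C^*(S))\le\delta/L$ by (\ref{positive}). With (\ref{recover}) this gives
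\[
\dist(x,C^*(S))\le\big(\tfrac94\delta+o(1)\big)\|x\|,
\]
which proves the first assertion.

For the second, $Q\Phi_n(y)Q=Q\Lambda(y)Q=y$, so $\|\Phi_n(y)\|=1$. On the other hand $\|\Phi_n(y)-j_n(y)\|\le1-\delta$, by (\ref{psi}) and Proposition \ref{transfer}(ii). Also $\|j_n(y)-cj_n(y)\|\to0$ by Lemma \ref{excise}(iii), and $cj_n(y)\in I$. Thus $\|\Phi_n(y)+I\|\le1-3\delta/4$ for large $n$. Choosing $s\in S$ within $\delta/4$ of $\Phi_n(y)$, we have
\[
\|s+I\|\le1-\delta/2<1-\delta/4\le\|s\|.
\]

(iv) In this case $e=p$, so $p\Phi_n(z)p=p\Lambda(z)p=pzp$.
\end{proof}

\section{General direct systems of digraph spaces}

A \emph{digraph space} is a subspace of $M_n$ spanned by a set of standard matrix units which includes the diagonal ones. Every finite-dimensional C*-algebra can be realised as a digraph space.

Let $A_k\subseteq M_{n_k}$ be digraph spaces and let $\phi_k:A_k\to A_{k+1}$ be complete contractions, with compositions $\phi_{k,l}:A_k\to A_l$. For $a\in A_k$, let $\phi_{k,\infty}(a)$ be the class of $(\phi_{k,l}(a))_l$ in $\prod M_{n_l}/\bigoplus M_{n_l}$. Put
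\[
E_k=\phi_{k,\infty}(A_k),\qquad A=\overline{\textstyle\bigcup_kE_k},\qquad C_k=C^*(E_k),\qquad C=C^*(A).
\]
Then $A$ is the direct limit: $\|\phi_{k,\infty}(a)\|=\lim_l\|\phi_{k,l}(a)\|$ for every matrix $a$ over $A_k$. The system is \emph{essentially unital} if $\phi_{k,\infty}(1)$ is an identity for $C$ for all large $k$. After discarding initial terms we may assume this for all $k$.

From now on, \emph{system} means an essentially unital, completely contractive direct system of digraph spaces. This includes the systems in the theorem of Laurie and Power, since contractive regular maps are completely contractive \cite[Corollary 6]{LP}.

We recall the description of the C*-envelope due to Arveson and Hamana \cite{Ar1,Ha}. Let $S$ be a unital subspace of a C*-algebra. An ideal of $C^*(S)$ is a \emph{boundary ideal} if its quotient map is completely isometric on $S$. There is a largest such ideal, the \emph{Silov ideal}, and the quotient by it is $\env(S)$. This algebra depends only on the unital completely isometric class of $S$.

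\subsection*{A direct system for the envelope}

Let $J$ be the Silov ideal for $A$ in $C$, let $J_k$ be the Silov ideal for $E_k$ in $C_k$, and put
\[
K_k=\bigcap_{l\ge k}(J_l\cap C_k).
\]
The following proposition is elementary. A closely related formula for completely isometric systems of operator algebras is given by Humeniuk, Ramsey and Scherer \cite[Section 2]{HRS}.

\begin{proposition}\label{silov}
For every system, $J\cap C_k=K_k$. Consequently $\env(A)=\varinjlim C_k/K_k$, with injective connecting maps, and
\[
\|c+J\|=\sup_{l\ge k}\|c+J_l\|\qquad(c\in C_k).
\]
\end{proposition}

\begin{proof}
Both $J\cap C_l$ and $J_{l+1}\cap C_l$ are boundary ideals for $E_l$, so they lie in $J_l$. It follows that $J\cap C_k\subseteq K_k$ and $K_{k+1}\cap C_k=K_k$. Thus $K=\overline{\bigcup K_k}$ is an ideal of $C$. The maps $C_k/K_k\to C_{k+1}/K_{k+1}$ are injective, hence isometric, and so each map $C_k/K_k\to C/K$ is isometric. Since $K_k\subseteq J_k$, the quotient map by $K$ is completely isometric on every $E_k$. Hence $K\subseteq J$, and $J\cap C_k=K_k$. The norm formula holds because $C_k/K_k$ embeds in $\prod_{l\ge k}C_l/J_l$.
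\end{proof}

To compare this with \cite{LP}, take a contractive regular system, telescoped as in \cite[Lemma 9]{LP}. By \cite[Theorem 5 and Proposition 7]{LP},
\[
C_k\cong\bigoplus_QQM_{n_k}Q,\qquad \phi_{k,\infty}(a)=\bigoplus_QQaQ,
\]
where $Q$ runs over a set of distinct diagonal projections whose subgraphs are connected. The summands for which $Q$ is not maximal in this set form a boundary ideal. If $Q$ is maximal and $a$ is the sum of the matrix units in $QA_kQ$, then the Perron--Frobenius theorem, applied to $a^*a$, gives $\|Q'aQ'\|<\|a\|$ for every other $Q'$ in the set. So $J_k$ is exactly the sum of the non-maximal summands, and Proposition \ref{silov} becomes \cite[Theorem 15(iii)]{LP}.

\begin{proposition}\label{upper}
Let $A$ be the limit of a system, and put $D_{k,l}=C^*(\phi_{k,l}(A_k))\subseteq M_{n_l}$.
\begin{enumerate}
\item[(i)] If $\liminf_l\dim D_{k,l}<\infty$ for each $k$, then the algebras $C_k/K_k$ are finite-dimensional and $\env(A)$ is AF.
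\item[(ii)] Suppose that for each $k$ there is $d$ such that, for infinitely many $l$, all irreducible representations of $D_{k,l}$ have dimension at most $d$. Then $\env(A)$ is a direct limit of subhomogeneous C*-algebras.
\item[(iii)] If the $\phi_k$ are complete isometries, then $\env(A)$ is inner quasidiagonal.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) and (ii), fix $k$, and take a free ultrafilter $\mathcal U$ containing an infinite set of indices $l$ on which the relevant quantity is bounded. The natural map $C\to\prod_{\mathcal U}M_{n_l}$ is completely isometric on $A$, so its kernel lies in $J$. Hence $C_k/K_k$ is a quotient of a subalgebra of the ultraproduct $\prod_{\mathcal U}D_{k,l}$. A bound on the dimension passes to ultraproducts, subalgebras and quotients. So does a bound on the dimensions of irreducible representations, since it is equivalent to a standard polynomial identity.

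For (iii) we verify (Q2). By density we may assume that $a_1,\dots,a_n,b$ lie in some $C_k/K_k$. Each $C_l/J_l\cong\env(A_l)$ is a quotient of $C^*(A_l)$, so it is finite-dimensional. By Proposition \ref{silov} there are $l\ge k$ and an irreducible representation $\sigma$ of $C_l/K_l$, factoring through $C_l/J_l$, with $\|\sigma(b)\|>\|b\|-\epsilon$. By \cite[2.10.2]{Di}, $\sigma$ is a subrepresentation of the restriction of an irreducible representation of $\env(A)$. Let $V$ be the compression of the latter to the space of $\sigma$. Then $V$ extends $\sigma$, so it satisfies (Q2).
\end{proof}

\subsection*{The algebras that occur}

We now iterate Theorem \ref{step}. The passage to the limit is a one-sided approximate intertwining, of the kind used for nuclear algebras and operator systems in \cite{BK1,CGLS}.

\begin{theorem}\label{realise}
Let $B$ be a separable unital C*-algebra. There are finite-dimensional C*-algebras $F_k$ and ucp maps $\phi_k:F_k\to F_{k+1}$ whose limit $A$ satisfies $\env(A)\cong B$. If $B$ is inner quasidiagonal, then the $\phi_k$ can be taken to be complete isometries.
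\end{theorem}

\begin{proof}
If $B$ is finite-dimensional, use a constant system. Otherwise adopt the notation of Section 1.

Let $(b_k)$ be dense in the set of positive elements of norm one, and let $I_k$ be the nonzero ideal generated by $(b_k-\frac12)_+$. Every nonzero ideal $I$ contains some $I_k$. Indeed $\|b_k+I\|<\frac12$ for some $k$, and then $(b_k-\frac12)_+\in I$.

Start with $\delta_1=\frac12$, a rank one projection $p_0\in M$, and $\Theta_1=\omega(\cdot)1$, where $\omega$ is the vector state of $p_0$. At stage $k$, let $X_k$ be spanned by $b_1,\dots,b_k$ and, if $k>1$, the range of $\Phi_{k-1}$. Apply Theorem \ref{step} to $\Theta_k,p_{k-1},X_k,I_k,\delta_k$ to obtain $\eta_k,p_k,\Phi_k$ and $\Theta_{k+1}=\Theta'$. Put $\delta_{k+1}=\eta_k/6$. Then $\eta_{k+1}\le\eta_k/6$, and parts (i) and (ii) of that theorem give
\begin{equation}\label{cauchy}
\|\Phi_{k+1}\Phi_k-\Phi_k\|\le2\eta_k+6\delta_{k+1}=3\eta_k.
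\end{equation}

Define
\[
F_k=p_kMp_k,\qquad\phi_k(a)=p_{k+1}\Phi_k(a)p_{k+1}\quad(a\in F_k).
\]
Because $\Phi_k$ is supported by $p_k$ for every $k$, the maps $\phi_k$ are ucp and $\Phi_{k+1}\phi_k=\Phi_{k+1}\Phi_k$ on $F_k$. By (\ref{cauchy}), the limits
\[
\rho_k=\lim_l\Phi_l\phi_{k,l}:F_k\to B
\]
exist and are ucp. They satisfy $\rho_{k+1}\phi_k=\rho_k$ and
\begin{equation}\label{close}
\|\rho_k-\Phi_k|_{F_k}\|\le\sum_{l\ge k}3\eta_l\le4\eta_k.
\end{equation}
For every matrix $a$ over $F_k$,
\[
\|\phi_{k,l+1}(a)\|\le\|\Phi_l\phi_{k,l}(a)\|\le\|\phi_{k,l}(a)\|,
\]
so $\|\rho_k(a)\|=\|\phi_{k,\infty}(a)\|$. The $\rho_k$ therefore induce a unital complete isometry of $A$ onto the operator system $S=\overline{\bigcup\rho_k(F_k)}\subseteq B$.

By (\ref{close}), $S$ satisfies the hypothesis of Theorem \ref{step}(iii) at every stage. Thus $\dist(b_i,C^*(S))\le3\delta_k$ for all $k\ge i$, whence $C^*(S)=B$. Also no quotient map $B\to B/I_k$ is isometric on $S$, so there is no nonzero boundary ideal. Hence $\env(A)\cong B$.

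If $B$ is inner quasidiagonal, then $p_k\le p_{k+1}$ and Theorem \ref{step}(iv) give $p_k\phi_k(a)p_k=a$ for $a\in F_k$. So $\phi_k$ has a completely contractive left inverse, and is a complete isometry.
\end{proof}

The results of this section combine to give the main theorem.

\begin{theorem}\label{main}
Consider the limits $A$ of essentially unital, completely contractive direct systems $\{A_k,\phi_k\}$ of digraph spaces.
\begin{enumerate}
\item[(i)] For each such system, $\env(A)=\varinjlim C_k/K_k$.
\item[(ii)] If $\liminf_l\dim C^*(\phi_{k,l}(A_k))<\infty$ for each $k$, then $\env(A)$ is AF. This condition holds for all regular systems.
\item[(iii)] The algebras $\env(A)$ are exactly the separable unital C*-algebras. Each of them arises from a system of full matrix algebras and ucp maps.
\item[(iv)] The algebras $\env(A)$ arising from completely isometric systems are exactly the separable unital inner quasidiagonal C*-algebras.
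\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Proposition \ref{silov}. If $\phi_{k,l}$ is contractive and regular then, by \cite[Theorem 5]{LP}, it is a direct sum of compressions by diagonal projections. Hence $\dim C^*(\phi_{k,l}(A_k))\le2^{n_k}n_k^2$, and (ii) follows from Proposition \ref{upper}(i).

Every $\env(A)$ is separable and unital, so Theorem \ref{realise} gives the first assertion of (iii). For the second, realise $F_k$ as a block diagonal subalgebra of a matrix algebra $M_{n_k}$, with conditional expectation $\mathcal E_k$. The system $\{M_{n_k},\phi_k\mathcal E_k\}$ has the same limit. Part (iv) follows from Proposition \ref{upper}(iii) and Theorem \ref{realise}.
\end{proof}

Since a limit of matrix algebras under ucp maps is a nuclear operator system \cite{CGLS}, part (iii) has the following consequence.

\begin{corollary}
Every separable unital C*-algebra is the C*-envelope of a separable nuclear operator system.
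\end{corollary}

Thus nuclearity of a separable operator system places no restriction on its C*-envelope. For instance, $C^*_r(\mathbb F_2)$, which is neither nuclear nor quasidiagonal, is generated by a nuclear operator subsystem.

\begin{remark}
Regularity of a system refers to a single choice of matrix units in each $A_k$. Theorem \ref{main} shows how far this can be relaxed. By the proof of (ii), the envelope is AF provided that, for each $k$, infinitely many of the compositions $\phi_{k,l}$ are regular, each for its own choice of matrix units.

It is not enough that each single map $\phi_k$ be regular for its own choice. By Stinespring's theorem, a ucp map $M_n\to M_m$ is an ampliation $a\mapsto a\otimes1_r$ followed by a compression to a subspace. Each factor is contractive and regular in suitable orthonormal bases. So by (iii), systems of this kind already yield every separable unital C*-algebra.
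\end{remark}

\begin{example}\label{triangular}
The maps in Theorem \ref{realise} need not be multiplicative. We show that the envelope can also be far from AF for completely isometric \emph{homomorphisms} of the upper triangular algebras $T_n$. The C*-algebras used are of the type considered by Goodearl \cite{Go} and Dadarlat \cite{Da}.

Let $D$ be a separable, unital, residually finite-dimensional C*-algebra with a character $\chi$. Choose generators $r_1,r_2,\dots$ of $D$ with $\frac12\le r_k\le1$ and $\chi(r_k)=1$. Choose unital representations $\sigma_k:D\to M_{d_k}$ such that every tail of the sequence is separating. Put $n_1=1$ and $n_{k+1}=(2+d_k)n_k$. Let $B$ be the limit of the algebras $M_{n_k}(D)$ under the embeddings
\[
\psi_k(z)=z\oplus z\oplus(\id\otimes\sigma_k)(z),
\]
where the last summand is regarded as a scalar matrix, with its indices ordered lexicographically.

The algebra $B$ contains $D$ unitally, and it is simple. Indeed a nonzero ideal contains a nonzero element of some $M_{n_k}(D)$, and at some later stage the image of this element has a nonzero scalar entry.

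Define lists $w^{(k)}$ of $n_k-1$ elements of $D$ by taking $w^{(1)}$ empty and
\[
w^{(k+1)}=(w^{(k)},r_k,w^{(k)},1,\dots,1).
\]
Writing $w^{(k)}=(w_i)$, let $\rho_k:T_{n_k}\to M_{n_k}(D)$ be the unital homomorphism with
\[
\rho_k(e_{ij})=e_{ij}\otimes w_iw_{i+1}\cdots w_{j-1}\qquad(i\le j).
\]
If $Y=\sum_ie_{i,i+1}\otimes w_i$, then $\rho_k$ is entrywise multiplication by the matrix
\[
(1-Y)^{-1}+(1-Y^*)^{-1}-1=(1-Y)^{-1}(1-YY^*)(1-Y^*)^{-1}\ge0.
\]
So $\rho_k$ extends to a ucp map on $M_{n_k}$. It is completely isometric because $(\id\otimes\chi)\rho_k$ is the identity. The formula
\[
\phi_k(a)=a\oplus a\oplus(\id\otimes\sigma_k)\rho_k(a)
\]
defines a unital completely isometric homomorphism $T_{n_k}\to T_{n_{k+1}}$, and $\rho_{k+1}\phi_k=\psi_k\rho_k$. Hence $A=\varinjlim(T_{n_k},\phi_k)$ embeds completely isometrically in $B$.

Let $D_l=C^*(1,r_1,\dots,r_{l-1})$. Since the $w_i$ are positive and invertible, $\rho_l(T_{n_l})$ generates $M_{n_l}(D_l)$. This contains the image of $M_{n_k}(D_l)$ for each $k\le l$, so $C^*(A)=B$. By simplicity, $\env(A)=B$.

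The algebra $D=C^*(\mathbb F_2)$ is residually finite-dimensional \cite{Ch} and not exact \cite{Wa}. It therefore gives a limit of upper triangular algebras whose envelope is simple and not exact.

Now take $D=C(\mathbb T)$, with point evaluations $\sigma_k$. Then
\[
\phi_k(a)=a\oplus a\oplus\Delta_ka\Delta_k^{-1}
\]
for positive diagonal matrices $\Delta_k$. These are bimodule maps which send matrix units to orthogonal sums of positive multiples of matrix units. Each $\psi_k$ acts on $K_1$ as multiplication by $2$, so $K_1(B)=\mathbb Z[\frac12]$ and the envelope is not AF. Here $\phi_{k,l}$ is a direct sum of maps into $M_{n_k}$. So the conclusion of Proposition \ref{upper}(ii) cannot be improved to AF.
\end{example}

\subsection*{Final remarks}

Theorem \ref{main}(iii) has a version for operator algebras if arbitrary subalgebras of matrix algebras are allowed as building blocks. Given $B$, take the system $\{F_k,\phi_k\}$ and the operator system $S\subseteq B$ of Theorem \ref{realise}. The maps $\id_2\otimes\phi_k$ restrict to unital completely contractive homomorphisms of the algebras
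\[
\begin{pmatrix}\mathbb C1&F_k\\0&\mathbb C1\end{pmatrix},
\qquad\text{with limit}\qquad
\begin{pmatrix}\mathbb C1&S\\0&\mathbb C1\end{pmatrix}.
\]
The limit generates $M_2(B)$, and a boundary ideal for it has the form $M_2(I)$ with $I$ a boundary ideal for $S$. Its C*-envelope is therefore $M_2(B)$.

We have not determined the exact class of envelopes when the building blocks are digraph algebras and the maps are also required to be homomorphisms. For completely isometric systems of this kind the envelope is inner quasidiagonal by Theorem \ref{main}(iv), and Example \ref{triangular} shows that it need not be exact.

\end{document}
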